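# Norms on Landweber exact motivic spectra

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that over $\operatorname{Spec}\mathbb Z$, every $\mathcal E_\infty$-structure on a Landweber exact motivic spectrum extends uniquely to a normed structure. We deduce a normed Goerss–Hopkins–Miller theorem and construct a sheaf of normed elliptic cohomology theories. In particular, motivic Morava $E$-theory and motivic $\mathrm{TMF}$ are normed spectra over every base scheme.

## 1. Introduction

Much of the use of power operations in chromatic homotopy theory rests on the following result [GH04, Ell2].

**Theorem** (Goerss–Hopkins–Miller). *Morava $E$-theory is a fully faithful functor from formal groups of height $n$ over perfect fields of characteristic $p$ to $\mathcal E_\infty$-ring spectra.*

Mathew, Naumann and Noel used these operations to prove May's nilpotence conjecture [MNN15]. In $\mathcal{SH}(S)$, the right source of power operations is not an $\mathcal E_\infty$-structure but the stronger structure of a *normed spectrum* [BHoy]. Bachmann and Hahn [BHa] proved a motivic form of May's conjecture for normed spectra, and showed that it fails for $\mathcal E_\infty$-rings. They pointed out that no available method could put norms on Morava $E$-theory, and they worked instead with completed localizations of $\mathrm{MGL}$.

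We supply such a method. Write
$$P=\bigvee_{j\in\mathbb Z}\Sigma^{2j,j}\mathrm{MGL}$$
for periodic algebraic cobordism, which is normed [BHoy, Theorem 16.19]. Call a $P$-module *flat* if it is a filtered colimit of finite free modules. Call $E\in\mathrm{CAlg}(\mathcal{SH}(\mathbb Z))$ *Landweber exact* if it is orientable as a homotopy ring spectrum and $P\wedge E$ is flat. By Lazard's theorem [HA, 7.2.2.15], this includes every $\mathcal E_\infty$-refinement of a Landweber exact ring spectrum in the sense of [NSØ09].

**Theorem 1.1.** *The forgetful functor*
$$\mathrm{NAlg}(\mathcal{SH}(\mathbb Z))\to\mathrm{CAlg}(\mathcal{SH}(\mathbb Z))$$
*restricts to an equivalence between the full subcategories of Landweber exact objects.*

Thus a Landweber exact $\mathcal E_\infty$-ring has a contractible space of compatible normed structures. Every $\mathcal E_\infty$-map between two such rings, for instance an $\mathcal E_\infty$-orientation $\mathrm{MGL}\to E$, is uniquely normed. We give two applications. Here $L$ denotes the Lazard ring.

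**Theorem 1.2.** *Fix a prime $p$ and $n\ge1$. There is a fully faithful functor $(\kappa,\hat H)\mapsto E(\kappa,\hat H)$ from formal groups of height $n$ over perfect fields of characteristic $p$ to $\mathrm{NAlg}(\mathcal{SH}(\mathbb Z))$. On compact objects, $E(\kappa,\hat H)$ represents*
$$\mathrm{MGL}^{**}(-)\otimes_L W(\kappa)[\![u_1,\dots,u_{n-1}]\!][u^{\pm1}].$$

**Theorem 1.3.** *There is a sheaf $\mathcal O^{\mathrm{mot}}$ on the étale site of $\mathcal M_{\mathrm{ell}}$ with values in $\mathrm{NAlg}(\mathcal{SH}(\mathbb Z))$. For affine $U$, the spectrum $\mathcal O^{\mathrm{mot}}(U)$ represents the Landweber exact elliptic cohomology theory of $U$, and its complex realization is Lurie's $\mathcal E_\infty$-ring $\mathcal O^{\mathrm{top}}(U)$.*

The global sections of $\mathcal O^{\mathrm{mot}}$ form a normed motivic $\mathrm{TMF}$. Normed spectra are stable under base change [BEH22, Appendix B], so we obtain normed Morava $E$-theories, with normed actions of the stabilizer groups, and normed $\mathrm{TMF}$ over every scheme. No primes are inverted.

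**Remark 1.4.** The difference between normed and $\mathcal E_\infty$-structures is governed by the maps $BG\to B_{\text{ét}}G$ from simplicial to étale classifying spaces, for iterated wreath products $G$ of symmetric groups. We show that flat $P$-modules cannot distinguish the two spaces in nonnegative degrees. The estimate has no room to spare, and it depends on the arithmetic of the base. For odd $p$ it uses that only one prime of $\mathbb Q(\zeta_p)$ lies over $p$, so that $\mathbb Z[1/p,\zeta_p]$ has trivial Brauer group.

### 1.1. An orientable $\mathcal E_\infty$-ring without norms

Flatness cannot be omitted from Theorem 1.1. Bachmann and Hahn construct a nonzero $\mathcal E_\infty$-$\mathrm{MGL}$-algebra $K(n)^{\mathrm{mot}}/\tau$ over $\mathbb C$ in which $p=v_1=\dots=v_{n-1}=0$ and $v_n$ is a unit [BHa, §1.1]. Its pushforward to $\operatorname{Spec}\mathbb Z$ has the same properties, and is therefore $H\mathbb Z$-acyclic. Their nilpotence theorem, applied over $\mathbb Z[1/p]$, shows that it is not normed.

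### 1.2. Related work and open questions

Norms were constructed on $H\mathbb Z$, $\mathrm{KGL}$ and $\mathrm{MGL}$ in [BHoy], and on very effective hermitian $K$-theory by Shin [Shi26]. For étale sheaves, norms are determined by the commutative structure [BHoy, Appendix C]. Theorem 1.1 extends this phenomenon to theories that do not satisfy étale descent.

On the $\mathcal E_\infty$ side, Naumann, Spitzweck and Østvær treated $\mathrm{KGL}$ [NSØ15], and Mazel-Gee treated Morava $E$-theory [MG19]. Gheorghe, Isaksen, Krause and Ricka constructed $\mathbb C$-motivic modular forms [GIKR]. Motivic elliptic cohomology theories, without structured multiplications, appear in [LYZ19].

Several of our ingredients have precedents.

- The case of $\mu_p$ in §2, and the compatibility of norms with localization at one height, adapt arguments of [BHa].
- The induction over wreath products follows Hunton [Hun90] and Hopkins–Kuhn–Ravenel [HKR00].
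- The descent estimate of §3 is a relative of those in [ELSØ, BEØ]. Lemma 3.3 is an elementary case of Hopkins–Ravenel chromatic convergence.
- The $\mathcal E_\infty$-rings of §5 are built by Lurie's method [Ell2], using descent from periodic bordism as in [Gre21] and Igusa varieties as in [CS17]. We include this step to make the applications self-contained. Our claims of novelty concern the norms.

We use the Hopkins–Morel isomorphism over $\mathbb Z$, proved in a recent preprint of Bachmann and Hopkins [BHop]. The same proof gives Theorem 1.1 for $p$-local Landweber exact spectra over $\mathbb Z[1/p]$. That variant needs only the earlier results of [Hoy15, Spi14].

**Question 1.5.** Over a base with nontrivial Brauer group, can a Landweber exact $\mathcal E_\infty$-ring fail to be normed?

### 1.3. Organization of the paper

In §2 we compute the homology of $B_{\text{ét}}G$ at a single height. In §3 we study flat modules through their slices. In §4 we compare the two classifying spaces and prove Theorem 1.1. Theorems 1.2 and 1.3 are proved in §5.

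### 1.4. Conventions

Schemes are quasi-compact and quasi-separated, and "normed" means normed over smooth schemes. We write $\operatorname{map}$ for mapping spectra and put $\Gamma(N)=\operatorname{map}(\mathbb 1,N)$. For a presheaf $\mathcal X$ we abbreviate $N\wedge\Sigma^\infty_+\mathcal X$ to $N[\mathcal X]$, and $\operatorname{map}(\Sigma^\infty_+\mathcal X,N)$ to $\operatorname{map}(\mathcal X,N)$.

For a spectrum $Y$, the notation $Y\le d$ means that $\pi_iY=0$ for $i>d$. The *Chow degree* of the bidegree $(a,b)$ is $a-2b$. For a motivic spectrum $N$, the notation $N\preceq d$ means that $\pi_{**}N$ vanishes in Chow degrees $>d$. Both conditions are stable under limits, extensions and filtered colimits.

Given a prime $p$, let $v_i\in L$ be the coefficient of $x^{p^i}$ in the $p$-series, so that $v_0=p$. Put $I_k=(v_0,\dots,v_{k-1})$. Quotients such as $N/I_k$ are iterated cofibers. We set
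$$S_p=\operatorname{Spec}\mathbb Z[1/p,\zeta_p],\qquad Q_G=\operatorname{cofib}(\Sigma^\infty_+BG\to\Sigma^\infty_+B_{\text{ét}}G),$$
where $BG$ is the constant presheaf and $B_{\text{ét}}G$ is the stack of $G$-torsors.

We use three general facts.

1. $\mathrm{NAlg}(\mathcal{SH}(S))$ is presentable, and its forgetful functor to $\mathrm{CAlg}(\mathcal{SH}(S))$ is conservative and preserves limits and colimits. Modules over a normed spectrum have norm functors [BHoy, Proposition 7.6].
2. Over a noetherian scheme of finite dimension, the pullbacks to residue fields are jointly conservative [BHoy, Proposition B.3].
3. The spectrum $\Sigma^\infty_+B_{\text{ét}}G$ is stable under base change [MV99, §4.2; BEH21].

## 2. Étale classifying spaces at a single height

### 2.1. Extended powers

For $H\subset\Sigma_n$, the motivic extended power [BEH21, §5] is
$$D_H(N)=\operatorname{colim}\,(X\to S)_\sharp f_\otimes N_Y .$$
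The colimit runs over $H$-torsors on smooth $S$-schemes $X$, and $f:Y\to X$ is the associated cover of degree $n$. The same formula defines $D_H$ on $P$-modules, compatibly with $P\wedge-$. The free normed spectrum is $\mathrm{NSym}=\bigvee_nD_{\Sigma_n}$ [Bac22, Theorem 3.10]. The map to it from the free $\mathcal E_\infty$-ring $\mathrm{Sym}$ is induced by $B\Sigma_n\to B_{\text{ét}}\Sigma_n$.

On suspension spectra, norms are Weil restrictions. An $H$-torsor on $X$ together with a $G$-torsor on $Y$ is the same as a $G\wr H$-torsor on $X$. Hence
$$D_H(P[B_{\text{ét}}G])\simeq P[B_{\text{ét}}(G\wr H)].\tag{1}$$

Let $\mathcal G$ be the smallest class of finite groups that contains the trivial group and is closed under products and under $G\mapsto G\wr\Sigma_n$. Define $\mathcal W_p$ in the same way, using $W\mapsto W\wr C_p$. The Sylow $p$-subgroups of a group in $\mathcal G$ lie in $\mathcal W_p$.

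### 2.2. Norms and $K$-equivalences

For the rest of this section we work over $S_p$. Fix $k\ge1$ and put $K=P[v_k^{-1}]/I_k$. A map of $P$-modules is a *$K$-equivalence* if it becomes invertible after applying $-\otimes_PK$. Every element of $I_k$ acts nilpotently on $K$.

**Lemma 2.1.** *If $f:Y\to X$ is a $C_p$-torsor of smooth $S_p$-schemes, then the norm $f_\otimes$ on $P$-modules preserves $K$-equivalences.*

*Proof.* Let $v\in L$. We first show that $\delta=N_f(v)-v^p$ is nilpotent in $P^0_{(p)}(X)$. It vanishes on $Y$. For each field $F$ of characteristic $\ne p$ we have $P^0_{(p)}(F)=L_{(p)}$ [Hoy15, §8], so $\delta$ vanishes at every point of $X$. Thus $P_{(p)}[\delta^{-1}]=0$ over $X$, and $\delta$ is nilpotent by compactness.

Let $C$ be the suspension spectrum of the realized Čech nerve of $f$, and let $\tilde C=\operatorname{cofib}(C\to\mathbb 1)$. Then $\tilde C$ is an idempotent algebra and $f^*\tilde C=0$. The norm of a sum is the sum of the norms and of terms induced from $Y$ [BHoy, §5]. Since $f_\otimes$ also preserves sifted colimits, the symmetric monoidal functor $\phi=\tilde C\wedge f_\otimes(-)$ preserves all colimits. In particular
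$$\phi(K)=\tilde C\wedge P[N_f(v_k)^{-1}]/(N_f(v_0),\dots,N_f(v_{k-1})).$$

Let $g$ be a $K$-equivalence, and put $Z=\operatorname{cofib}(f_\otimes g)\otimes_PK$. Since $\operatorname{cofib}(\phi g)\otimes_P\phi(K)=0$, we have $Z\otimes_P\phi(K)=0$. By the first paragraph, $N_f(v_k)$ acts invertibly on $Z$, and $N_f(v_i)$ acts nilpotently for $i<k$. Therefore $\tilde C\wedge Z=0$.

On the other hand, $f^*f_\otimes g$ is the tensor product of the conjugates of $g$, so $f^*Z=0$. Hence $C\wedge Z=0$, and so $Z=0$. ∎

### 2.3. Wreath products

**Proposition 2.2.** *For $W\in\mathcal W_p$, the module $P[B_{\text{ét}}W]$ is connected to a finite free module $P^r$ by a zigzag of $K$-equivalences. Consequently, for every $P$-module $N$,*
$$\operatorname{map}(B_{\text{ét}}W,N\otimes_PK)\simeq\Gamma(N\otimes_PK)^r .$$

*Proof.* We begin with $C_p\cong\mu_p$. The space $B_{\text{ét}}\mu_p$ is the complement of the zero section in $\mathcal O(p)$ over $\mathbb P^\infty$. Write $[p](x)=\sum a_jx^j$. The Gysin sequence presents $P[B_{\text{ét}}\mu_p]$ as the fiber of the endomorphism
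$$\beta_i\mapsto\sum_ja_j\beta_{i-j}\qquad\text{of}\qquad P[\mathbb P^\infty]=\bigoplus_{i\ge0}P\beta_i .$$
Restrict this map to the span of the $\beta_i$ with $i\ge p^k$. Modulo $I_k$ its matrix is triangular with diagonal entries $v_k$. It is therefore invertible over $L[v_k^{-1}]/I_k^m$ for every $m$, so the restricted map is a $K$-equivalence. It follows that $P[B_{\text{ét}}\mu_p]\to\bigoplus_{i<p^k}P\beta_i$ is a $K$-equivalence.

The first assertion is clearly stable under products of groups. Suppose it holds for $W$. By Lemma 2.1, $D_{C_p}$ preserves $K$-equivalences. By (1), $P[B_{\text{ét}}(W\wr C_p)]$ is then $K$-equivalent to
$$D_{C_p}(P^r)\simeq P[B_{\text{ét}}C_p]^r\oplus P^{(r^p-r)/p}.$$
This formula comes from the orbit decomposition of the $C_p$-set $\{1,\dots,r\}^p$. The induction is complete.

For the last assertion, note that $P/I_k$ is self-dual up to a shift. Hence $\operatorname{map}_P(-,N\otimes_PK)$ inverts $K$-equivalences. ∎

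## 3. Flat modules

We now estimate how far a flat module is from satisfying étale descent.

### 3.1. Slices

We use the following results over $\operatorname{Spec}\mathbb Z$ and its étale schemes.

**(a)** There is an $L$-linear equivalence $s_q\mathrm{MGL}\simeq\Sigma^{2q,q}H\mathbb Z\otimes L_q$, and $f_q\mathrm{MGL}$ is $q$-connective for the homotopy $t$-structure. These follow from the Hopkins–Morel isomorphism [BHop, Theorem 1.3] by [Spi10; Spi14; BHoy, Appendix B].

**(b)** If $N$ is $q$-connective and $X$ is smooth, then $\pi_{a,b}\operatorname{map}(X,N)=0$ for $q>a-b+\dim X+1$. This is stable connectivity over a base [Dru19].

**(c)** On smooth $\mathbb Z[1/p]$-schemes, $\mathbb Z/p(w)\simeq\tau_{\le w}R\epsilon_*\mu_p^{\otimes w}$, where $\epsilon$ is the map from the étale to the Zariski site [Gei04, Spi18]. In particular, the étale localization $L_{\text{ét}}H\mathbb F_p$ represents étale cohomology with coefficients $\mu_p^{\otimes w}$, $w\in\mathbb Z$.

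Call a $P$-module *regular* if it is built by finite sums and filtered colimits from the modules $P/(p,v_1^{e_1},\dots,v_k^{e_k})$, with $k\ge0$ and $e_i\geq 1$. If $M$ is flat, then $M/I_k$ for $k\ge1$ and $M/(p,v_1^\infty,\dots,v_n^\infty)$ are regular.

**Lemma 3.1.** *Let $N$ be regular. Then $s_qN$ is a filtered colimit of finite sums of copies of $\Sigma^{2q,q}H\mathbb F_p$. For smooth $X$ and fixed $(a,b)$, we have $\pi_{a,b}\operatorname{map}(X,f_qN)=0$ for $q\gg0$. In particular $N\simeq\lim_qN/f_qN$.*

*Proof.* The functors $f_q$ and $s_q$ are exact and preserve colimits. The sequence $p,v_1^{e_1},\dots,v_k^{e_k}$ is regular in $L$. So (a) gives the description of $s_qN$ and shows that $f_qN$ is $q$-connective. Now apply (b). ∎

**Lemma 3.2.** *Let $i:\operatorname{Spec}\mathbb F_p\to\operatorname{Spec}\mathbb Z$. If $N$ is regular, then $\Gamma(i^!N)\le0$.*

*Proof.* The functor $\Gamma i^!$ preserves limits and filtered colimits. By Lemma 3.1 it suffices to treat $\Sigma^{2q,q}H\mathbb F_p$. Purity gives $i^!H\mathbb F_p\simeq\Sigma^{-2,-1}H\mathbb F_p$ [Spi18]. The mod $p$ motivic cohomology of $\mathbb F_p$ is concentrated in bidegree $(0,0)$ [GL00]. ∎

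### 3.2. Reduction to finite height

From here to the end of the section we work over $S_p$. Put $\bar N=N$ if $p$ is odd, and $\bar N=N/\rho$ if $p=2$. The element $\rho\in\pi_{-1,-1}\mathbb 1$ has Chow degree $1$.

**Lemma 3.3.** *If $M$ is flat, then $M/p$ is an iterated limit of modules $M'/p$, where $M'$ is flat and some $v_n$ with $n\ge1$ acts invertibly on $M'$.*

*Proof.* Put $Z_n=\Sigma^{-n}M/(p,v_1^\infty,\dots,v_n^\infty)$. This is the total fiber of the cube obtained from $M/p$ by inverting subsets of $\{v_1,\dots,v_n\}$. So the cofiber of $Z_n\to M/p$ is a finite limit of modules of the required form. It remains to prove that $\lim_nZ_n=0$.

Fix a smooth $X$. There is a $d$ such that the $\overline{H\mathbb F_p}$-cohomology of $X$ vanishes in cohomological degrees outside $[-d,d]$, in all weights. For odd $p$ this follows from (c) and finiteness of cohomological dimension. For $p=2$, use in addition that
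$$\rho:R^j\epsilon_*\mathbb Z/2\to R^{j+1}\epsilon_*\mathbb Z/2$$
is an isomorphism for $j\gg0$, by the long exact sequence of the double cover $X[\sqrt{-1}]\to X$.

Thus $\pi_{a,b}\operatorname{map}(X,\overline{s_qZ_n})=0$ unless $|2q-n-a|\le d$. Every class in $\pi_{a,b}\operatorname{map}(X,\bar Z_m)$ therefore lifts to $\overline{f_qZ_m}$ for some $q$ with $2q\ge m+a-d$. By Lemma 3.1, its image in $\bar Z_n$ vanishes once $m>n+2d$. Hence $\lim_n\bar Z_n=0$.

This finishes the proof for odd $p$. For $p=2$, (c) shows that $H^{**}(X,\mathbb F_2)$ lies in Chow degrees $\ge-\dim X$. So $\pi_{**}\operatorname{map}(X,Z_n)$ is bounded below in Chow degree, and $Z_n$ is $\rho$-complete. Then $\lim_nZ_n$ is $\rho$-complete and vanishes modulo $\rho$, so it is zero. ∎

### 3.3. Étale descent

Write $\Phi_0(N)$ for the fiber of $N\to L_{\text{ét}}N$. Put $\delta=-2$ if $p$ is odd, and $\delta=0$ if $p=2$.

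**Lemma 3.4.** *Over $S_p$ we have $\overline{\Phi_0(H\mathbb F_p)}\preceq\delta$.*

*Proof.* Suppose $p$ is odd. We must show that
$$H^i(S_p,\mathbb Z/p(w))\to H^i_{\text{ét}}(S_p,\mu_p^{\otimes w})$$
is bijective for $i\le2w$ and injective for $i=2w+1$. For $w\le0$ this is clear. For $w\ge2$ the map is always bijective by (c), because the open subschemes of $S_p$ have $p$-cohomological dimension at most $2$.

For $w=1$, the only issue is surjectivity for $i=2$, where the cokernel is $\mathrm{Br}(S_p)[p]$. The field $\mathbb Q(\zeta_p)$ has no real places and exactly one place over $p$. Class field theory therefore gives $\mathrm{Br}(S_p)=0$.

Suppose $p=2$. The ring $H^*_{\text{ét}}(\mathbb Z[1/2],\mathbb Z/2)$ has a basis consisting of the $\rho^i$ for $i\ge0$ and $\varpi=[2]$, with $\rho\varpi=0$. It injects into the cohomology of $\mathbb Q$. By (c), motivic cohomology in bidegree $(i,w)$ equals étale cohomology for $i\le w$ and vanishes for $i>w$.

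So the homotopy of $\Sigma\Phi_0(H\mathbb F_2)$ consists of the étale classes with $w<i$. On these, the kernel of $\rho$ is spanned by $\varpi$ in weights $\le0$. The cokernel is spanned by the same classes together with $1$ in weights $<0$. All of these have Chow degree $\le-1$. Classes in the kernel contribute to the cofiber of $\rho$ in Chow degree two higher. Hence $\Sigma\Phi_0(H\mathbb F_2)/\rho\preceq1$, as required. ∎

**Proposition 3.5.** *Let $M$ be a flat module on which $v_n$ acts invertibly, for some $n\ge1$. There is a fiber sequence of $\mathrm{MGL}$-modules $\Phi\to M\to\Lambda$ such that $\Lambda$ is étale local, $v_n$ acts invertibly on $\Phi$, and $\Phi/I_k\preceq-2$ for all $k\ge1$.*

*Proof.* For an $\mathrm{MGL}$-module $N$, put
$$\Lambda(N)=\lim_qL_{\text{ét}}(N/f_qN),\qquad\Phi(N)=\operatorname{fib}(N\to\Lambda(N)).$$
We take $\Lambda=\Lambda(M)$ and $\Phi=\Phi(M)$.

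Let $C$ be a finite cellular $\mathrm{MGL}$-module with cells of weights in $[-c,c]$. Then $C\otimes f_{q+c}N$ is $q$-effective, and $f_{q+c}(C\otimes N/f_qN)=0$. So the towers $C\otimes f_qN$ and $f_q(C\otimes N)$ are interleaved, and $\Phi(C\otimes N)\simeq C\otimes\Phi(N)$. In particular $\Phi/v_n=0$ and $\Phi/I_k\simeq\Phi(M/I_k)$.

Fix $q$, and consider the spectra $Z$ satisfying both of the following conditions:

- $\operatorname{map}(X,\Sigma^{0,w}L_{\text{ét}}Z)\le2q$ for all smooth $X$ and all $w$;
- $\overline{\Phi_0(Z)}\preceq\delta$.

This class contains $\Sigma^{2r,r}H\mathbb F_p$ for $r\le q$, by (c) and Lemma 3.4. It is closed under extensions. It is also closed under filtered colimits. Indeed, filtered colimits of uniformly truncated spectra commute with totalizations, so $L_{\text{ét}}$ preserves filtered colimits within the class.

By Lemma 3.1, the class contains $N/f_qN$ for $N=M/I_k$, and $\Phi(N)=\lim_q\Phi_0(N/f_qN)$. Thus $\overline{\Phi/I_k}\preceq\delta$. This completes the proof for odd $p$.

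Let $p=2$ and $N'=\Phi/I_k$. Since $N'/\rho\preceq0$, the exact sequence
$$\pi_{a,b}(N'/\rho)\to\pi_{a,b+1}N'\xrightarrow{\ \rho\ }\pi_{a-1,b}N'$$
shows that $\rho$ is injective in Chow degrees $\ge-1$. As $\rho$ raises Chow degree, it now suffices to show that $N'[\rho^{-1}]=0$.

Real realization identifies $\mathcal{SH}(\mathbb Z[1/2])[\rho^{-1}]$ with spectra [Bac18]. The map $\mathbb{RP}^\infty\to\mathbb{RP}^\infty$ classifying the square of the tautological bundle is null. So the $2$-series of $\mathrm{MGL}[\rho^{-1}]$ vanishes. Thus $v_n$ acts on $N'[\rho^{-1}]$ both invertibly and as zero. ∎

## 4. From $\mathcal E_\infty$-rings to normed spectra

### 4.1. Transfers

**Lemma 4.1.** *Let $S$ be noetherian of finite dimension, and let $N$ be an $\mathrm{MGL}[1/d]$-module over $S$.*

1. *If $W\subset G$ has index $d$, then $\operatorname{map}(Q_G,N)$ is a retract of $\operatorname{map}(Q_W,N)$.*
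2. *If $S'\to S$ is finite étale of degree $d$, then $\operatorname{map}(Q_G,N)$ is a retract of $\operatorname{map}(Q_G,N_{S'})$, computed over $S'$.*

*Proof.* Let $g:\mathcal Y\to\mathcal X$ be a representable finite étale map of degree $d$ between presheaves on $\mathrm{Sm}_S$. Work in $\mathcal{SH}(\mathcal X)=\lim_{X\to\mathcal X}\mathcal{SH}(X)$. The object $g_\sharp\mathbb 1$ is dualizable and has a diagonal. It therefore has a Becker–Gottlieb transfer $\mathbb 1\to g_\sharp\mathbb 1$, whose composite with $g_\sharp\mathbb 1\to\mathbb 1$ is the Euler characteristic.

Over any field $F$, this characteristic maps to $d\in\mathrm{MGL}^{0,0}(F)=\mathbb Z$ [Hoy15, §3]. So it acts invertibly on $\mathrm{MGL}[1/d]$, which is thus a retract of $\mathrm{MGL}[1/d]\wedge g_\sharp\mathbb 1$ as a module.

This gives (2). For (1), take $g:B_{\text{ét}}W\to B_{\text{ét}}G$, and apply the functor
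$$Z\mapsto\operatorname{cofib}\bigl(\operatorname{colim}_{BG}Z\to\operatorname{colim}_{B_{\text{ét}}G}Z\bigr)$$
formed with motivic colimits. It sends $\mathbb 1$ to $Q_G$ and $g_\sharp\mathbb 1$ to $Q_W$. ∎

### 4.2. Comparing the two classifying spaces

The following estimate is the heart of the paper.

**Theorem 4.2.** *If $M$ is a flat $P$-module over $\operatorname{Spec}\mathbb Z$ and $G\in\mathcal G$, then $\operatorname{map}(Q_G,M)\le-2$.*

*Proof.* **Reduction to one prime.** Lemma 4.1(1), for the trivial subgroup, shows that $\operatorname{map}(Q_G,-)$ kills rational $\mathrm{MGL}$-modules. The fiber of $M\to\prod_pM^\wedge_p$ is rational. So it suffices to treat $M/p$ for each $p$. By the same lemma we may replace $G$ by a Sylow subgroup $W\in\mathcal W_p$.

Let $i$ and $j$ be the inclusions of $\operatorname{Spec}\mathbb F_p$ and its complement. We treat the two outer terms of
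$$i_*i^!(M/p)\to M/p\to j_*j^*(M/p).$$

**The closed part.** Over $\mathbb F_p$, the space $B_{\text{ét}}W$ is motivically contractible [MV99, §4.3; Bac21]. So $i^*Q_W$ is the constant spectrum $\Sigma\Sigma^\infty BW$, which is $2$-connective. Lemma 3.2 gives $\operatorname{map}(i^*Q_W,i^!(M/p))\le-2$.

**The open part.** By Lemma 4.1(2) we may work over $S_p$. By Lemma 3.3 we may assume that some $v_n$ acts invertibly on $M$. Take $\Phi\to M\to\Lambda$ as in Proposition 3.5. The map $BW\to B_{\text{ét}}W$ is an étale local equivalence, so $\operatorname{map}(Q_W,\Lambda/p)=0$.

The module $\Phi$ is a retract of $N=P\otimes_{\mathrm{MGL}}\Phi$. Put $N_k=N/I_k$. We know that $\Gamma(N_k)\le-2$ for $k\ge1$, and that $N_{n+1}=0$. We claim that
$$\operatorname{map}(B_{\text{ét}}W,N_k)\le-2\qquad\text{for all }W\in\mathcal W_p\text{ and }1\le k\le n+1 .$$

We argue by descending induction on $k$. The $v_k$-completion $\hat N_k$ is a limit of iterated extensions of $N_{k+1}$. So $\operatorname{map}(B_{\text{ét}}W,\hat N_k)\le-2$, and in particular $\Gamma(\hat N_k)\le-2$. Consider the fracture square
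$$N_k\simeq\hat N_k\times_{\hat N_k[v_k^{-1}]}N_k[v_k^{-1}].$$
Both localized terms have the form $N'\otimes_PK$, and both have $\Gamma\le-2$. By Proposition 2.2, the mapping spectra from $B_{\text{ét}}W$ into them are also $\le-2$. The claim follows.

Finally, $\operatorname{map}(BW,N_1)=\Gamma(N_1)^{hW}\le-2$. Thus $\operatorname{map}(Q_W,N_1)$ is the fiber of a map between spectra that are $\le-2$, and so is itself $\le-2$. ∎

### 4.3. Proof of the main theorem

Work over $\operatorname{Spec}\mathbb Z$. Let $\mathcal C$ be the category of $P$-modules generated under colimits by the $P[B_{\text{ét}}G]$ with $G\in\mathcal G$. It is presentable, is closed under tensor products, and contains the flat modules.

Call a map in $\mathcal C$ *invisible* if its cofiber $Q$ satisfies
$$\operatorname{map}_P(Q\otimes_PX,M)\le-2\qquad\text{for all }X\in\mathcal C\text{ and all flat }M.$$
This condition on $Q$ is stable under colimits, extensions and tensoring with objects of $\mathcal C$. Hence invisible maps are stable under colimits, composition and tensor products, and therefore under $\mathrm{Sym}_P$. Moreover, if $f$ and $gf$ are invisible, then so is $g$.

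**Lemma 4.3.** *For $X\in\mathcal C$, the module $\mathrm{NSym}_P(X)$ lies in $\mathcal C$, and $\mathrm{Sym}_P(X)\to\mathrm{NSym}_P(X)$ is invisible.*

*Proof.* First, $P[BG]\to P[B_{\text{ét}}G]$ is invisible for $G\in\mathcal G$. It suffices to test against $X=P[B_{\text{ét}}H]$ with $H\in\mathcal G$. There is a cofiber sequence
$$Q_H[BG]\to Q_{G\times H}\to Q_G[B_{\text{ét}}H].$$
Its first term is a colimit of copies of $Q_H$, so Theorem 4.2 applies to the first two terms and gives the bound for the third.

Both $\mathrm{Sym}_P$ and $\mathrm{NSym}_P$ preserve sifted colimits and turn finite sums into tensor products. So the class of $X$ satisfying the lemma is closed under colimits, and we may take $X=P[B_{\text{ét}}G]$. By (1), the composite
$$\mathrm{Sym}_P(P[BG])\to\mathrm{Sym}_P(X)\to\mathrm{NSym}_P(X)$$
is the sum of the maps $P[B(G\wr\Sigma_n)]\to P[B_{\text{ét}}(G\wr\Sigma_n)]$. The first map and the composite are invisible, hence so is the second. ∎

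*Proof of Theorem 1.1.* Let $U:\mathrm{NAlg}\to\mathrm{CAlg}$ be the forgetful functor and $F$ its left adjoint. Let $\mathcal D\subset\mathrm{CAlg}$ and $\mathcal N\subset\mathrm{NAlg}$ consist of the algebras $A$ with $P\wedge A\in\mathcal C$. Both subcategories are accessible and closed under colimits, hence presentable. They contain the Landweber exact objects.

Every $A\in\mathcal D$ is the realization of its bar resolution by the free algebras $\mathrm{Sym}(X_m)$, where $X_m=\mathrm{Sym}^{\circ m}(A)$. Here $P\wedge X_m\in\mathcal C$. The unit $A\to UFA$ is the realization of the maps $\mathrm{Sym}(X_m)\to\mathrm{NSym}(X_m)$. By Lemma 4.3, $FA\in\mathcal N$, and $P\wedge A\to P\wedge UFA$ is invisible.

Let $E$ be Landweber exact. Being orientable, it is a retract of the flat module $P\wedge E$. So if $P\wedge f$ is invisible, then $\operatorname{map}(\operatorname{cofib}f,E)\le-2$, and $f$ induces an equivalence on spaces of maps of spectra into $E$. Apply this to $f=\mathrm{Sym}^{\circ m}(A\to UFA)$ and totalize the bar resolutions. We obtain
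$$\operatorname{Map}_{\mathrm{CAlg}}(UFA,E)\xrightarrow{\ \simeq\ }\operatorname{Map}_{\mathrm{CAlg}}(A,E).\tag{2}$$

The functor $U:\mathcal N\to\mathcal D$ preserves colimits, so it has a right adjoint $V$. For $A\in\mathcal D$, the composite
$$\operatorname{Map}(A,UVE)\simeq\operatorname{Map}(FA,VE)\simeq\operatorname{Map}(UFA,E)\to\operatorname{Map}(A,E)$$
is induced by the counit $UVE\to E$. By (2) and the Yoneda lemma, this counit is an equivalence.

If $E'$ is a Landweber exact normed spectrum, the triangle identity now shows that $U$ inverts the unit $E'\to VUE'$. Since $U$ is conservative, the unit is an equivalence. Thus $U$ and $V$ restrict to inverse equivalences on Landweber exact objects. ∎

## 5. Lubin–Tate and elliptic spectra

It remains to construct the $\mathcal E_\infty$-rings to which Theorem 1.1 will be applied. Formal groups are one-dimensional, and are taken over connective $\mathcal E_\infty$-rings in the sense of [Ell2, §1].

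### 5.1. Isomorphisms of formal groups

We consider pairs $(R,\hat{\mathbf G})$ of two kinds.

- **Lubin–Tate pairs.** Here $R$ is the spectral deformation ring of $(\kappa,\hat H)$, and $\hat{\mathbf G}$ is the identity component of the universal $p$-divisible group [Ell2, §3].
- **Elliptic pairs.** Here $\operatorname{Spec}R$ is étale over the spectral moduli stack of strict elliptic curves, whose underlying classical stack is $\mathcal M_{\mathrm{ell}}$ [Ell1, §2.4]. The formal group $\hat{\mathbf G}$ is the formal completion of the universal curve.

These pairs have the following properties.

**(i)** The formal group over $\pi_0R$ is Landweber exact, and $\pi_0R/p$ is regular for every prime $p$. This is classical.

**(ii)** Lurie's orientation classifier $\mathfrak O$ is even and weakly periodic, with $\pi_0\mathfrak O=\pi_0R$ [Ell2, Theorems 6.4.6 and 7.3.1]. For a complex periodic $R$-algebra $C$, the $R$-algebra maps $\mathfrak O\to C$ are the isomorphisms between $\hat{\mathbf G}_C$ and the Quillen formal group of $C$ [Ell2, §4.3].

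**(iii)** Over $R\otimes\mathbb F_p$-algebras, $\hat{\mathbf G}$ is the identity component of a $p$-divisible group $\mathbf G$ of some height $n$. At such points the relative cotangent complex of $\operatorname{Spec}R\to\mathcal M_{\mathrm{BT}}$ vanishes.

For elliptic pairs, (iii) is the Serre–Tate theorem [Ell1, Theorem 7.0.1]. For Lubin–Tate pairs, the complex vanishes at the closed point by the universal property of $R$. It is almost perfect over the $F$-finite ring $\pi_0R/p$ [Ell2, §§3.2–3.3], so it vanishes everywhere by Nakayama's lemma.

**Lemma 5.1.** *Let $\hat{\mathbf H}$ be a formal group over $B$. The functor $C\mapsto\operatorname{Isom}(\hat{\mathbf G}_C,\hat{\mathbf H}_C)$ on connective $R\otimes B$-algebras is corepresented by an algebra $\mathcal I(R,B)$.*

*Proof.* It suffices to show that the functor is accessible and preserves limits. Formal groups are diagrams of pointed formal hyperplanes. So it suffices to prove the same for $C\mapsto\operatorname{Map}_*(X_C,Y_C)$, where $X$ and $Y$ are pointed hyperplanes over $A=R\otimes B$.

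Let $\mathcal H$ be the coalgebra of $X$. This space consists of the $A$-algebra maps $\mathcal O_Y\to\operatorname{map}_A(\mathcal H,C)$ compatible with the augmentations; continuity is automatic. Both properties follow, since $\mathcal H$ and $\mathcal O_Y$ are connective. ∎

The formation of $\mathcal I(R,B)$ commutes with base change in $B$. Its $\pi_0$ represents the classical isomorphism scheme, which is flat over $\pi_0B$ by (i).

**Proposition 5.2.** *The algebra $\mathcal I(R,B)$ is flat over $B$.*

*Proof.* Flatness can be checked after base change to $\pi_0B$, and Zariski locally. So we may take $B=L$, and we must show that $T=\tau_{\ge1}\mathcal I(R,L)$ vanishes. Since $\pi_0\mathcal I(R,L)$ is flat, $T\otimes_LB=\tau_{\ge1}\mathcal I(R,B)$ for every discrete $L$-algebra $B$.

For each $p$, property (iii) gives $\mathcal I(R,L/I_{n+1})=0$. By descending induction on the height, it is therefore enough to treat $B=L_{\mathbb Q}$ and $B=L[v_h^{-1}]/I_h$ for $1\le h\le n$. By Lazard's classification and faithfully flat descent, these reduce to two cases.

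*The multiplicative group over $\mathbb Q$.* Put $\mathcal I=\mathcal I(R,\mathbb Q)$. The Quillen formal group of $KU$ is multiplicative, so $\mathcal I\otimes KU\simeq\mathfrak O\otimes KU_{\mathbb Q}$. By (ii), the right side is even, and its $\pi_0$ is the classical isomorphism ring $\pi_0\mathcal I$. The left side has homotopy $\pi_*\mathcal I[\beta^{\pm1}]$. Hence $\mathcal I$ is discrete.

*The Honda group $\hat H_h$ over $\mathbb F_p$.* Put $\mathcal I=\mathcal I(R,\mathbb F_p)$ and
$$\mathbf G_0=\hat H_h[p^\infty]\oplus(\mathbb Q_p/\mathbb Z_p)^{n-h}.$$
Maps out of a connected $p$-divisible group are the same as maps of identity components [Ell2, §2.3]. So an isomorphism $\mathbf G_0\to\mathbf G$ consists of a point of $\mathcal I$ and $n-h$ elements of $\lim_m\mathbf G[p^m]$. The condition on these elements is that they form a basis of the Tate module of the étale quotient at each geometric point. This condition is open and closed, and it can be met at every geometric point.

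Such isomorphisms are therefore corepresented by a faithfully flat $\mathcal I$-algebra $J$. Since finite locally free group schemes are syntomic, $\pi_0J$ is a filtered colimit of syntomic $\pi_0\mathcal I$-algebras. The ring $\pi_0\mathcal I$ is ind-étale over $\pi_0R[v_h^{-1}]/I_h$. By (i), the latter is a quotient of a regular $\mathbb F_p$-algebra by a regular sequence. Thus the algebraic cotangent complex of $\pi_0J$ over $\mathbb F_p$ lies in degrees $0$ and $1$.

By (iii), the $\mathcal E_\infty$ cotangent complex $\mathbb L_{J/\mathbb F_p}$ vanishes. In particular $\pi_0J$ is formally étale over $\mathbb F_p$, so its algebraic cotangent complex vanishes in degrees $0$ and $1$, hence entirely. It follows that $\mathbb L_{\pi_0J/\mathbb F_p}=0$ [SAG, §25.3]. Then $\mathbb L_{\pi_0J/J}=0$, so $J\simeq\pi_0J$ [HA, §7.4.3]. By faithful flatness, $\mathcal I$ is discrete. ∎

### 5.2. Descent from periodic cobordism

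Let $A$ be an orientable motivic $\mathcal E_\infty$-ring with a unit in $\pi_{2,1}$, and put $B_A=\tau_{\ge0}\Gamma(A)$. The symmetric monoidal functor $A\otimes_{B_A}-$ is fully faithful on flat $B_A$-modules.

By the projective bundle formula, the coalgebras $A[B\mathbb G_m^r]$ are free modules whose $\pi_0$ is a divided power coalgebra. They are functorial in the lattice $\mathbb Z^r$. As in [Ell2, §4.1], they define a formal group $\hat{\mathbf G}_A$ over $B_A$, compatibly with base change in $A$. It lifts the usual formal group of $A$.

Apply this to $A^j=P^{\wedge(j+1)}$, write $B^j=B_{A^j}$, and set
$$\mathcal E^j=A^j\otimes_{B^j}\mathcal I(R,B^j),\qquad E(R)=\operatorname{Tot}\mathcal E^\bullet .$$
This is an $\mathcal E_\infty$-ring, functorial in $(R,\hat{\mathbf G})$.

**Proposition 5.3.** *The ring $E(R)$ is Landweber exact, it represents the Landweber theory of $\pi_0R$ on compact objects, and $A^\bullet\wedge E(R)\simeq\mathcal E^\bullet$.*

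*Proof.* Put $U=\operatorname{Spec}\pi_0R$. Let $X$ be compact and $Y$ arbitrary. The groups $\pi_c\operatorname{map}(X,Y\wedge A^\bullet)$ form a cartesian module over the Čech nerve of $\operatorname{Spec}L\to\mathcal M_{\mathrm{fg}}$ [NSØ09]. They thus define a quasi-coherent sheaf $\mathcal F_c(X,Y)$ on $\mathcal M_{\mathrm{fg}}$.

By Proposition 5.2, $\pi_c\operatorname{map}(X,Y\wedge\mathcal E^\bullet)$ is the Čech complex of the pullback of this sheaf for the faithfully flat cover $U\times_{\mathcal M_{\mathrm{fg}}}\operatorname{Spec}L\to U$. Since $U$ is affine, the Bousfield–Kan spectral sequence collapses:
$$\pi_c\operatorname{map}\bigl(X,\operatorname{Tot}(Y\wedge\mathcal E^\bullet)\bigr)=H^0(U,\mathcal F_c(X,Y)).\tag{3}$$
For $Y=\mathbb 1$ this is the Landweber formula.

Formula (3) also shows that $\operatorname{Tot}(Y\wedge\mathcal E^\bullet)$ preserves filtered colimits in $Y$. It therefore agrees with $Y\wedge E(R)$ for cellular $Y$. By base change, $P\wedge\mathcal E^\bullet\simeq\mathcal E^{\bullet+1}$, which is split with limit $\mathcal E^0$. Hence $P\wedge E(R)\simeq\mathcal E^0$, which is flat. Base change then gives $A^j\wedge E(R)\simeq\mathcal E^j$ for all $j$.

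Finally, (3) shows that the restrictions $E(R)^{2,1}(\mathbb P^{m+1})\to E(R)^{2,1}(\mathbb P^m)$ are surjective. So $E(R)$ is orientable. ∎

### 5.3. Proofs of the applications

*Proof of Theorem 1.3.* The affine étale $U\to\mathcal M_{\mathrm{ell}}$ lift functorially to elliptic pairs. By Proposition 5.3 and Theorem 1.1, the presheaf $U\mapsto E(R)$ lifts uniquely to normed spectra. It is a sheaf by (3) and descent for quasi-coherent sheaves. It therefore extends to the whole étale site.

Complex realization $r$ carries $\hat{\mathbf G}_A$ to the Quillen formal group of $rA$. By (ii), $r\mathcal E^\bullet\simeq rA^\bullet\wedge\mathfrak O$. We obtain an $\mathcal E_\infty$-map $rE(R)\to\mathfrak O=\mathcal O^{\mathrm{top}}(U)$ that is an equivalence after smashing with $rP$. Both rings are complex orientable, so it is an equivalence. ∎

*Proof of Theorem 1.2.* Put $E(\kappa,\hat H)=E(R)$ for the corresponding Lubin–Tate pair. By Theorem 1.1, it suffices to compute the $\mathcal E_\infty$-maps from $E(R)$ to $A=E(R')$, where $R'$ belongs to $(\kappa',\hat H')$. Write $B=B_A$ and $\mathcal I=\mathcal I(R,B)$.

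Since $A$ is orientable, $A\simeq\operatorname{Tot}(A^\bullet\wedge A)$. By Proposition 5.3,
$$\operatorname{Map}(E(R),A^j\wedge A)\simeq\operatorname{Map}_{A^j}(\mathcal E^j,A^j\wedge A)\simeq\operatorname{Map}_B(\mathcal I,\Gamma(A^j\wedge A)),$$
naturally in $j$. The last two spaces both classify a map from $R$ together with an isomorphism of formal groups. Totalizing gives
$$\operatorname{Map}(E(R),A)\simeq\operatorname{Map}_B(\mathcal I,B).$$

In degree $c$, the slice spectral sequence for $\Gamma(P)$ has the terms $H^{2q-c,q}(\mathbb Z)\otimes L$ with $0\le q\le c+1$. The motivic cohomology groups of $\mathbb Z$ are finitely generated [Kah05], and $L$ is coherent. So $\pi_c\Gamma(P)$ is finitely presented over $L$. Also $\pi_0\Gamma(P)=L$, because $\operatorname{Pic}\mathbb Z=0$. By (3), $\pi_0B=\pi_0R'$, and each $\pi_cB$ is finitely generated over this complete local ring.

The case $h=n$ in the proof of Proposition 5.2, where $J=\mathcal I(R,\mathbb F_p)$, shows by flat base change that $\mathbb L_{\mathcal I/B}\otimes_B\kappa'=0$. Each $\pi_cB$ is a limit of iterated extensions of $\kappa'$-vector spaces. Hence maps out of $\mathcal I$ lift uniquely along the Postnikov tower of $B$.

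It follows that $\operatorname{Map}(E(R),A)$ is discrete. Its points are the ring maps $\pi_0R\to\pi_0R'$ equipped with an isomorphism of formal groups. Such a ring map preserves the ideal $I_n$, so it is local. By the Lubin–Tate theorem, these data correspond to morphisms $(\kappa,\hat H)\to(\kappa',\hat H')$, compatibly with composition. ∎
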